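\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Qut}{\operatorname{Qut}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\mean}{\operatorname{mean}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sq}{\mathbin{\square}}
\newcommand{\T}{\mathsf{T}}

\begin{document}

\title{Quantum automorphism groups of Cartesian, direct and strong products of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

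\begin{abstract}
The automorphisms of a Cartesian, direct or strong product of graphs are
classically described by its prime factors. For quantum automorphism groups,
Banica and Bichon obtained product formulas under assumptions on the spectra of
the factors. We determine the quantum automorphism group of every connected
graph from its Cartesian prime factors, and we do the same for the direct and
strong products under the hypotheses of the classical theorems. The factors are
always permuted classically, except for the Cartesian factors $K_2$.
\end{abstract}

\section{Introduction}

A \emph{graph} $X$ is a finite set $V(X)$ with a symmetric relation $\sim$. We
allow loops only when we discuss the direct product. We write $A_X$ for the
adjacency matrix and $N(x)$ for the set of neighbours of $x$. The
\emph{Cartesian product} $X\sq Y$, the \emph{direct product} $X\times Y$ and the
\emph{strong product} $X\boxtimes Y$ have vertex set $V(X)\times V(Y)$ and
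adjacency matrices
\[
A_X\otimes I+I\otimes A_Y,\qquad A_X\otimes A_Y,\qquad
(A_X+I)\otimes(A_Y+I)-I,
\]
respectively. A graph with at least two vertices is \emph{prime} for one of these
products if it is not a product of two smaller graphs. A graph is \emph{thin} if
distinct vertices have distinct sets $N(x)$, and \emph{$S$-thin} if they have
distinct sets $N(x)\cup\{x\}$. The \emph{$n$-cube} $Q_n$ is the $n$th Cartesian
power of $K_2$, and $Q_0$ is a single vertex.

A \emph{magic unitary} is a square matrix of projections in a unital
$C^*$-algebra in which every row and every column sums to $1$. A \emph{quantum
isomorphism} from $X$ to $Y$ is a magic unitary $w$ with $A_Xw=wA_Y$. Let
$C(X,Y)$ be the universal $C^*$-algebra generated by the entries of such a
matrix. It is zero if none exists over a nonzero algebra, and otherwise $X$ and
$Y$ are \emph{quantum isomorphic}. The algebra $C(X,X)$, with its generating
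matrix $u$ and the comultiplication $u_{xy}\mapsto\sum_zu_{xz}\otimes u_{zy}$, is
the \emph{quantum automorphism group} $\Qut(X)$ of Banica \cite{Ba}. The graph
has \emph{no quantum symmetry} if this algebra is commutative.

Every automorphism of a connected graph is obtained by permuting its Cartesian
prime factors and applying isomorphisms between them. The same is true for the
direct product of connected nonbipartite thin graphs, and for the strong product
of connected $S$-thin graphs; see \cite[Chapters 6--8]{HIK}.

Banica and Bichon \cite{BB} began the study of the corresponding problem for
$\Qut$. For connected regular graphs they proved
$\Qut(X\sq Y)=\Qut(X)\times\Qut(Y)$ when no nonzero difference of eigenvalues of
$X$ is a difference of eigenvalues of $Y$. They also gave a criterion for
$X\times Y$ in terms of ratios of eigenvalues. Neither criterion applies to
repeated factors, and there the classical pattern can fail: Banica, Bichon and
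Collins \cite{BBC} showed that $\Qut(Q_n)$ is the twisted orthogonal group
$O_n^{-1}$. Gromada \cite{Gr} proved that the Hamming graph $H(d,q)$ with
$q\geq3$ has quantum automorphism group $S_q^+\wr S_d$, where
$S_q^+=\Qut(K_q)$. For the lexicographic product, a quantum version of the
classical theorem was obtained in \cite{AD}. As far as we know, no general result
has been available for the other three products. We give one here.

Two steps of our proof resemble the argument by which Yang, Zeng and Wang \cite{YZW}
decomposed the commutative weakly distance-regular digraphs over Hamming graphs.
They use commutativity to compare the two routes around a quadrangle, and
conclude that opposite sides are alike. Carrying an edge across quadrangles along
a path then gives a Cartesian decomposition \cite[Lemmas 3.7 and 4.6]{YZW}.
In Lemma \ref{cube} we carry an edge across
quadrangles to split off a factor $K_2$. In Proposition \ref{central} the
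commutativity is that of the entries in one row of a magic unitary, and comparing
the corners of a quadrangle makes different factors commute.

Given graphs $X_0,X_1,\ldots,X_d$, extend each $\sigma\in S_d$ by $\sigma(0)=0$
and put
\[
\cB(X_0;X_1,\ldots,X_d)=\bigoplus_{\sigma\in S_d}\
\bigotimes_{i=0}^dC(X_i,X_{\sigma(i)}),
\]
where the tensor products are maximal. Let $w^{\sigma,i}$ be the generating
matrix of the $i$th factor in the summand $\sigma$. We write
$\cB(X_1,\ldots,X_d)$ when the index $0$ is omitted. Our theorems concern the
assignment
\begin{equation}\label{Phi}
\Phi:\ u_{xy}\longmapsto
\Bigl(\prod_iw^{\sigma,i}_{x_i,\,y_{\sigma(i)}}\Bigr)_{\sigma\in S_d}.
\end{equation}

\begin{thm}\label{cartesian}
Let $X=Q_n\sq X_1\sq\cdots\sq X_d$ be a connected graph, where $n\geq0$ and each
$X_i$ is prime and different from $K_2$. Then $\Phi$ is an isomorphism from
$C(X,X)$ onto $\cB(Q_n;X_1,\ldots,X_d)$.
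\end{thm}

Every connected graph has this form. For the other two products there is no
exceptional factor.

\begin{thm}\label{direct}
Let $X=X_1\times\cdots\times X_d$ be a connected nonbipartite thin graph, where
each $X_i$ is prime among graphs with loops allowed. Then $\Phi$ is an
isomorphism from $C(X,X)$ onto $\cB(X_1,\ldots,X_d)$.
\end{thm}

\begin{thm}\label{strong}
Let $X=X_1\boxtimes\cdots\boxtimes X_d$ be a connected $S$-thin graph, where each
$X_i$ is prime. Then $\Phi$ is an isomorphism from $C(X,X)$ onto
$\cB(X_1,\ldots,X_d)$.
\end{thm}

If all $X_i$ equal $Y$, then $\cB(X_1,\ldots,X_d)$ with the matrix \eqref{Phi} is
the ordinary, not free, wreath product $\Qut(Y)\wr S_d$. A summand vanishes when
$\sigma$ matches two factors that are not quantum isomorphic. This gives the
following form of the theorems.

\begin{cor}\label{wreath}
Suppose that $X_1,\ldots,X_d$ consist of $d_j$ copies of $Y_j$ for
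$1\leq j\leq k$, and that no two of the $Y_j$ are quantum isomorphic. In Theorems
{\rm\ref{direct}} and {\rm\ref{strong}},
\[
\Qut(X)=\prod_{j=1}^k\bigl(\Qut(Y_j)\wr S_{d_j}\bigr).
\]
In Theorem {\rm\ref{cartesian}}, $\Qut(X)$ is the direct product of this quantum
group with $O_n^{-1}$.
\end{cor}

\begin{remark}
The Shrikhande graph $\Lambda$ is prime, since its local graphs are connected,
and it has no quantum symmetry \cite{Sch}. Hence the Doob graph with $d_1$
factors $\Lambda$ and $d_2$ factors $K_4$ has quantum automorphism group
$(\Aut(\Lambda)\wr S_{d_1})\times(S_4^+\wr S_{d_2})$. Cycles of length other than
$4$ are prime and have no quantum symmetry \cite{Ba}, so no Cartesian product of
them has quantum symmetry. We do not treat direct or strong products outside the
hypotheses of Theorems \ref{direct} and \ref{strong}, where the classical
description already fails.
\end{remark}

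Section 2 collects the facts on intertwiners and factorizations that we use.
Section 3 contains the arguments common to all three products. Theorem
\ref{cartesian} is proved in Section 4, and Theorems \ref{direct} and
\ref{strong} in Section 5.

\section{Preliminaries}

\subsection{Intertwiners}

Fix a graph $X$, and let $u$ be the generating matrix of $\cA=C(X,X)$. Let
$H=\R^{V(X)}$, with the standard inner product and the pointwise product. For
$f\in H$, write $\mean f$ for its average, $f^\circ=f-\mean f$, and $\hat f$ for
the diagonal matrix with diagonal $f$. We identify $H\otimes H$ with the real
matrices indexed by $V(X)$, and denote the entrywise product by $\circ$.

Define $uf\in H\otimes\cA$ by $(uf)(x)=\sum_yu_{xy}f(y)$. The entries in a row of
$u$ are orthogonal projections with sum $1$. So $f\mapsto(uf)(x)$ is a unital
homomorphism with commutative image. The column sums give
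$\mean(uf)=(\mean f)1$.

A real linear map $T:H^{\otimes k}\to H^{\otimes l}$ is an \emph{intertwiner} if
$Tu^{\otimes k}=u^{\otimes l}T$. Intertwiners are closed under linear
combinations, composition, tensor products and transposition. They include $A_X$,
the multiplication $m:H\otimes H\to H$, the unit $\R\to H$ and the inner product.
Hence matrix multiplication on $H\otimes H$ is an intertwiner. A subspace of
$H^{\otimes k}$ is \emph{invariant} if the orthogonal projection onto it is an
intertwiner. Sums, tensor products and orthogonal complements of invariant
subspaces are invariant, and so are their images under intertwiners.

The next lemma is standard; see \cite{Ba,LMR}.

\begin{lemma}\label{basic}
The following hold.
\begin{itemize}
\item[{\rm(i)}] The intertwiners $H\to H$ are closed under the entrywise product,
and under applying a real function to all entries.
\item[{\rm(ii)}] If $K,R,S:H\to H$ are intertwiners, then
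$f\mapsto K\circ(R\hat fS)$ is an intertwiner $H\to H\otimes H$.
\item[{\rm(iii)}] A trilinear form $t$ on $H$ is an intertwiner if and only if
$f\mapsto t(f,\cdot,\cdot)$ is one, and if and only if
$f\otimes h\mapsto t(f,h,\cdot)$ is one. In that case every form obtained by
permuting the arguments of $t$ is an intertwiner.
\item[{\rm(iv)}] Let $w$ be a magic unitary with $Mw=wM'$, where $M,M'$ are real
matrices. This equation is preserved when one real function is applied to all
entries of $M$ and $M'$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), we have $R\circ S=m(R\otimes S)m^\T$, the all-ones matrix is an
intertwiner, and a function on a finite set is a polynomial. For (ii), the map
$f\mapsto\hat f$ is $m^\T$, and entrywise multiplication by $K$ is
$(m\otimes m)(1\otimes K\otimes1)$, with $K$ regarded as a vector of
$H\otimes H$.

For (iii), consider the relation
$\sum_{x,y,z}t(x,y,z)u_{xx'}u_{yy'}u_{zz'}=t(x',y',z')1$. Multiplying by entries
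of $u$ on the left or right and using $uu^\T=u^\T u=1$ moves an outer argument to
the other side. This gives the equivalences and the cyclic shifts. Taking
adjoints reverses the three arguments. Cyclic shifts and reversal generate $S_3$.

For (iv), the equation $Mw=wM'$ holds if and only if
$w_{\alpha\beta}w_{\alpha'\beta'}=0$ whenever
$M(\alpha,\alpha')\neq M'(\beta,\beta')$.
\end{proof}

\subsection{Factorizations}

We use the classical theorems of Sabidussi, Vizing, McKenzie and others in the
following form.

\begin{thm}[{\cite[Chapters 6 and 8]{HIK}}]\label{classical}
Every isomorphism between two Cartesian products of connected prime graphs
consists of a bijection between the factors and isomorphisms between
corresponding factors. The same holds for direct products of connected
nonbipartite thin prime graphs, with loops allowed.
\end{thm}

Thus every factorization of such a graph is obtained by grouping its prime
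coordinates. The following lemma contains the easy half of our theorems.

\begin{lemma}\label{easy}
In the setting of Theorem {\rm\ref{cartesian}} or {\rm\ref{direct}}, $\Phi$ is a
surjective $*$-homomorphism. It is injective if $1\in\cA$ is a sum of orthogonal
central projections $e$ with the following property: there are $\sigma\in S_d$
and quantum isomorphisms $w^i$ from $X_i$ to $X_{\sigma(i)}$ over $e\cA$, with
the entries of different $w^i$ commuting, such that
$eu_{xy}=\prod_iw^i_{x_i,y_{\sigma(i)}}$.
\end{lemma}

\begin{proof}
The right side of \eqref{Phi} is a magic unitary commuting with $A_X$, so $\Phi$
is a $*$-homomorphism. For $\beta\in V(X_j)$, let $f_\beta$ be the indicator
function of $y_j=\beta$. Let $i,j\geq1$, and let $x,x'$ differ exactly in
coordinate $i$. The image of $\sum_\beta(uf_\beta)(x)(uf_\beta)(x')$ in the
summand $\sigma$ is $0$ if $\sigma(i)=j$, and $1$ otherwise. Hence the image of
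$\Phi$ contains the unit of every summand. It then contains every
$w^{\sigma,i}_{\alpha\beta}$, which is a component of $\Phi((uf_\beta)(x))$ for
$\beta\in V(X_{\sigma(i)})$ and $x_i=\alpha$. Under the last hypothesis, each map
$\cA\to e\cA$ factors through $\Phi$ by the universal property, so $\Phi$ is
injective.
\end{proof}

\section{General results}

For a connected loopless graph $\Sigma$, let $\partial$ be its distance function,
$\partial_o=\partial(o,\cdot)$, and $L$ its Laplacian. We use the carr\'e du
champ
\[
\Gamma(f,h)(x)=\sum_{y\sim x}(f(y)-f(x))(h(y)-h(x)),
\]
which satisfies $\Gamma(f,h)=fLh+hLf-L(fh)$. For an edge $xy$, put
\[
\chi_{xy}(z)=\tfrac12\bigl(1+\partial(z,x)-\partial(z,y)\bigr)
\in\{0,\tfrac12,1\}.
\]
These are the half-space functions of Djokovi\'c and Winkler; see \cite{HIK}. The
first lemma recognizes factors $K_2$ from two linear conditions.

\begin{lemma}\label{cube}
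Let $g$ be a real function on a connected loopless graph $\Sigma$. Suppose that
\begin{itemize}
\item[{\rm(a)}] $\Gamma(g,\partial_o-\partial_{o'})$ is constant for all vertices
$o,o'$;
\item[{\rm(b)}] whenever $\partial(x,z)=2$, the average of $g$ over the common
neighbours of $x$ and $z$ is $(g(x)+g(z))/2$.
\end{itemize}
Then $\Sigma=Q_k\sq\Sigma'$ for some $k\geq0$, in such a way that $g$ is a
constant plus a linear combination, with nonzero coefficients, of the $k$
coordinate functions of $Q_k$.
\end{lemma}

\begin{proof}
We may assume that $g$ is not constant.

\medskip\noindent\textbf{Step 1.} \emph{For all vertices $o$ and $x$,}
\begin{equation}\label{star}
g(o)-g(x)=\sum_{y\sim x}(g(y)-g(x))\chi_{xy}(o).
\end{equation}

The right side is $G(o,x)=-\frac12(Lg+\Gamma(g,\partial_o))(x)$. By (a),
$G(o,x)-G(o',x)$ does not depend on $x$. Since $G(x,x)=0$, there is a function
$\psi$ with $G(o,x)=\psi(o)-\psi(x)$. For $o\sim x$, write
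$\Lambda(x,o)=N(x)\cap N(o)$. Then
\begin{equation}\label{psi}
\psi(o)-\psi(x)=g(o)-g(x)+\frac12\sum_{y\in\Lambda(x,o)}(g(y)-g(x)).
\end{equation}
Adding the same equation with $o$ and $x$ interchanged gives
\begin{equation}\label{triangle}
\sum_{y\in\Lambda(x,o)}(g(y)-g(x))=\tfrac12|\Lambda(x,o)|(g(o)-g(x)).
\end{equation}
Sum \eqref{triangle} over $o\in N(x)$. The left side becomes
$\sum_{y\sim x}|\Lambda(x,y)|(g(y)-g(x))$, and the right side becomes half of
this. So this sum vanishes for every $x$. Multiplying it by $g(x)$ and summing
over $x$ gives $\sum_{x\sim y}|\Lambda(x,y)|(g(y)-g(x))^2=0$. Hence both sides of
\eqref{triangle} vanish. By \eqref{psi} and connectivity, $\psi-g$ is constant.
This proves \eqref{star}.

\medskip
Now fix a vertex $o$ at which $g$ is maximal. Let
$S=\{y\in N(o):g(y)<g(o)\}$. For $y\in S$, put $a_y=g(o)-g(y)>0$ and
$\chi_y=\chi_{oy}$. By \eqref{star},
\begin{equation}\label{expand}
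g=g(o)-\sum_{y\in S}a_y\chi_y.
\end{equation}
For an edge $zw$, put $\delta_y(z,w)=\chi_y(w)-\chi_y(z)$, which also equals
$\chi_{zw}(y)-\chi_{zw}(o)$. Apply \eqref{star} to the pairs $(y,z)$ and $(o,z)$
and subtract. With \eqref{expand}, this gives
\begin{equation}\label{row}
a_y=\sum_{w\sim z}\delta_y(z,w)\sum_{y'\in S}a_{y'}\delta_{y'}(z,w),
\end{equation}
and therefore
\begin{equation}\label{norm}
\sum_{y\in S}a_y^2=\sum_{w\sim z}\Bigl(\sum_{y\in S}a_y\delta_y(z,w)\Bigr)^2.
\end{equation}

Call $zw$ \emph{outward}, \emph{horizontal} or \emph{inward} at $z$ according as
$\partial_o(w)-\partial_o(z)$ is $1$, $0$ or $-1$. All $\delta_y(z,w)$ are
nonnegative for an outward edge and nonpositive for an inward edge. For a
horizontal edge they have absolute value at most $\frac12$. Call $zw$ a
\emph{$y$-flip} if $|\delta_y(z,w)|=1$, and call $z$ \emph{good} if it lies on a
$y$-flip for every $y\in S$.

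\medskip\noindent\textbf{Step 2.} \emph{Let $z$ be good. For each $y\in S$,
exactly one non-horizontal edge at $z$ changes $\chi_y$. It is a $y$-flip, and it
changes no other $\chi_{y'}$.}

For a non-horizontal edge the numbers $\delta_y(z,w)$ have a common sign. So its
term in \eqref{norm} is at least $\sum_ya_y^2\delta_y(z,w)^2$, with equality only
if at most one $\delta_y(z,w)$ is nonzero. Flips are not horizontal, and they
already contribute $\sum_ya_y^2$. Hence equality holds throughout.

\medskip\noindent\textbf{Step 3.} \emph{Every vertex is good.}

The vertex $o$ is good. Suppose that all vertices with $\partial_o\leq r$ are
good. By Step 2, every $\chi_y$ takes only the values $0$ and $1$ on the ball
$\partial_o\leq r+1$. Let $\partial_o(z)=r+1$ and $y\in S$.

\textbf{Case 1.} $\chi_y(z)=1$. By \eqref{row}, some edge $zw$ changes $\chi_y$.
It decreases $\chi_y$, so it is not outward. Thus $w$ lies in the ball, and $zw$
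is a $y$-flip.

\textbf{Case 2.} $\chi_y(z)=0$. Choose $z_0\sim z$ with $\partial_o(z_0)=r$. Then
$\chi_y(z_0)=0$, and the $y$-flip $z_0z_1$ is outward at $z_0$. We have
$\partial_y(z_1)=r$ and $\partial_y(z)=r+2$, so $\partial(z,z_1)=2$. Every common
neighbour $w$ of $z$ and $z_1$ has $\partial_y(w)=r+1$, and hence
$\chi_y(w)=(\partial_o(w)-r)/2$. By integrality on the ball, $\partial_o(w)$ is
$r$ or $r+2$.

If $\partial_o(w)=r$, then $wz$ and $wz_1$ are outward at $w$, and \eqref{expand}
gives $g(w)\geq g(z)$ and $g(w)>g(z_1)$. By (b), this cannot happen for every
common neighbour. So some $w$ has $\partial_o(w)=r+2$, and $zw$ is a $y$-flip.

\medskip\noindent\textbf{Step 4.} \emph{Each $\chi_y$ is the coordinate function
of a factor $K_2$.}

All the $\chi_y$ are now integer-valued, so horizontal edges do not change them.
Thus each vertex $z$ has a unique neighbour $z^y$ with $\chi_y(z^y)\neq\chi_y(z)$,
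and $z\mapsto z^y$ is an involution. It suffices to show that $z^y\sim w^y$
whenever $z\sim w$ and $\chi_y(z)=\chi_y(w)$.

Suppose that the common value is $0$, and name the ends so that $g(w)\leq g(z)$.
The only neighbour of $z^y$ with $\chi_y=0$ is $z$. So $\partial(z^y,w)=2$. Since
$g(z^y)=g(z)-a_y$, condition (b) gives a second common neighbour $w'$ of $z^y$
and $w$. Then $\chi_y(w')=1$, so $w'=w^y$. If the common value is $1$, argue in
the same way with $g(w)\geq g(z)$.

By Theorem \ref{classical} and Step 2, the $\chi_y$ are the coordinate functions
of distinct prime factors. The lemma follows from \eqref{expand}.
\end{proof}

We return to $X$ and $u$. For the next two lemmas, assume that
$\Sigma=\Sigma_1\sq\cdots\sq\Sigma_l$ is a connected loopless graph on $V(X)$
whose adjacency matrix is an intertwiner. Each $\Sigma_i$ has at least two
vertices and need not be prime. The symbols $\partial$, $L$ and $\Gamma$ refer to
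$\Sigma$. By Lemma \ref{basic}, they are intertwiners.

Let $H_i$ be the algebra of functions of the $i$th coordinate, and $H_i^0$ its
subspace of functions of mean zero. Such functions also underlie the treatment of
Hamming graphs in \cite{Gr}. Here we do not know in advance that
$\bigoplus_iH_i^0$ is invariant. Call a subspace \emph{split} if it is a sum of
subspaces of the $H_i^0$, and let $W$ be the largest split invariant subspace.

Distances add over the coordinates. So the functions
$(\partial_o-\partial_{o'})^\circ$ span a split subspace. It is the image of the
distance matrix with its rows and columns centred, and is therefore invariant.
Hence $W$ contains these functions, and $W$ separates the vertices.

Call a trilinear form on $H$ \emph{pure} if it is an intertwiner and lies in
$\bigoplus_iH_i^0\otimes H_i^0\otimes H_i^0$. Let $W_1$ be spanned by the vectors
$t(f,h,\cdot)$ with $t$ pure and $f,h\in H$. It is split and invariant. So is its
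orthogonal complement $W_0$ in $W$. By Lemma \ref{basic}(iii), every pure form
vanishes when one of its arguments lies in $W_0$.

\begin{lemma}\label{trivial}
Let $g\in W_0$.
\begin{itemize}
\item[{\rm(i)}] Let $f\mapsto M_f$ be an intertwiner $H\to H\otimes H$ such that
$M_f(x,z)$ depends only on $(x_i,z_i)$ whenever $f\in H_i$. Then
$M_g(x,z)=\alpha(x)+\beta(z)$ for some functions $\alpha,\beta$.
\item[{\rm(ii)}] The function $g$ satisfies conditions {\rm(a)} and {\rm(b)} of
Lemma {\rm\ref{cube}}.
\end{itemize}
\end{lemma}

\begin{proof}
Let $p$ be the projection onto $W$.

(i) The form $\langle h^\circ,M_{pf}k^\circ\rangle$ is pure. So $M_g$ becomes zero
when its rows and columns are centred.

(ii) We have $\Gamma(H_i,H_j)=0$ for $i\neq j$, and $\Gamma(H_i,H_i)\subseteq H_i$.
Hence $\langle\Gamma(pf,ph),k^\circ\rangle$ is pure. It follows that $\Gamma(g,h)$
is constant for every $h\in W$, which gives (a).

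For (b), let $M_f(x,z)$ be the average of $f$ over the vertices of a geodesic of
$\Sigma$ from $x$ to $z$, averaged in turn over all such geodesics. If
$\partial(x,z)=r$, then
\[
M_f(x,z)=\frac{\sum_{j=0}^r(A_\Sigma^j\hat fA_\Sigma^{r-j})(x,z)}
{(r+1)A_\Sigma^r(x,z)}.
\]
By Lemma \ref{basic}(i) and (ii), $f\mapsto M_f$ is an intertwiner. A uniformly
random geodesic of $\Sigma$ is a uniformly random shuffle of independent
uniformly random geodesics of the factors. If the $i$th of these has length
$r_i$, then each of its vertices occurs on average $(r+1)/(r_i+1)$ times as the
$i$th coordinate. So $M_f(x,z)$ depends only on $(x_i,z_i)$ when $f\in H_i$, and
(i) applies. Since $M_g$ is symmetric with diagonal $g$, we get
$M_g(x,z)=(g(x)+g(z))/2$. For $r=2$ this is (b).
\end{proof}

The proof of the next lemma is the usual argument that the centroid of an algebra
without annihilator is commutative.

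\begin{lemma}\label{pieces}
There is an orthogonal decomposition $W_1=\bigoplus_sF_s$ such that each $F_s$ is
a nonzero subspace of some $H_i^0$, and $\bigoplus_sF_s\otimes F_s$ is invariant.
\end{lemma}

\begin{proof}
Let $\cI$ be the algebra generated by the matrices $t(f,\cdot,\cdot)$ with $t$
pure and $f\in H$. It is an invariant subspace of $H\otimes H$. By Lemma
\ref{basic}(iii), it is closed under transposition and its common kernel is
$W_1^\perp$. So it is a unital semisimple subalgebra of $\End(W_1)$.

Let $C\in\End(W_1)$ commute with $\cI$. Then $C^\T$ does too. Since pure forms are
closed under permuting arguments, $C$ can be moved from any argument of a pure
form to any other at the cost of a transposition. Thus
\[
t(Cf,h,k)=t(f,C^\T h,k)=t(f,h,Ck)=t(C^\T f,h,k)
\]
for all pure $t$ and $f,h,k\in W_1$. Hence $C=C^\T$.

An algebra of symmetric matrices is commutative. So the commutant of $\cI$ is
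spanned by the projections of an orthogonal decomposition $W_1=\bigoplus_sF_s$.
By the double commutant theorem,
$\cI=\bigoplus_s\End(F_s)=\bigoplus_sF_s\otimes F_s$. The projections onto the
spaces $W_1\cap H_i^0$ commute with $\cI$, so each $F_s$ lies in one of them.
\end{proof}

For the rest of this section, let $V(X)=\prod_iY_i$ be any product of sets of size
at least $2$, and define $H_i$ and $H_i^0$ from these coordinates. Call a family
$(F_s)$ of nonzero, mutually orthogonal subspaces \emph{admissible} if
\begin{itemize}
\item each $F_s$ lies in some $H_i^0$;
\item $F=\bigoplus_sF_s$ separates the vertices;
\item $F$ and $\bigoplus_sF_s\otimes F_s$ are invariant.
\end{itemize}
Note that every $H_i^0$ then contains some $F_s$.

\begin{prop}\label{central}
Let $(F_s)$ be admissible. Then $1\in\cA$ is a sum of orthogonal nonzero central
projections $e$ with the following property: there is a map $s\mapsto i(s)$ onto
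the set of coordinates such that $e(uf)\in H_{i(s)}\otimes\cA$ for all $f\in F_s$.
\end{prop}

\begin{proof}
Choose an orthonormal basis of $F$ which is a union of bases of the $F_s$. The
letters $a,b,b',c$ denote members of this basis. Put
$u_{ab}=\sum_{x,y}a(x)u_{xy}b(y)$. These elements are self-adjoint and form an
orthogonal matrix, and $(ub)(x)=\sum_aa(x)u_{ab}$.

\medskip\noindent\textbf{Step 1.} \emph{Projections attached to the blocks of
$(u_{ab})$.}

Let $a\in F_r$, $c\in F_{r'}$, $b\in F_s$ and $b'\in F_{s'}$. The invariance of
$\bigoplus F_s\otimes F_s$ says that $u_{ab}u_{cb'}=0$ when exactly one of $r=r'$
and $s=s'$ holds. Put $P_{rs}=\sum_{b\in F_s}u_{ab}^2$. Since
$\sum_sP_{rs}=1$, it follows that
\begin{equation}\label{support}
P_{rs}u_{cb'}=u_{cb'}P_{rs}=
\begin{cases}
u_{cb'}&\text{if }r=r'\text{ and }s=s',\\
0&\text{if exactly one of these holds.}
\end{cases}
\end{equation}
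Hence $P_{rs}$ is a projection, and it does not depend on the choice of
$a\in F_r$. For fixed $s$, the projections $P_{rs}$ are mutually orthogonal.
Their sum fixes every $u_{ab}$ with $b\in F_s$, and $\sum_au_{ab}^2=1$. So
$\sum_rP_{rs}=1$.

\medskip\noindent\textbf{Step 2.} \emph{If $a\in H_i^0$ and $c\in H_j^0$ with
$i\neq j$, then $u_{ab}$ and $u_{cb'}$ commute.}

For each vertex $x$, the elements $(ub)(x)$ and $(ub')(x)$ commute. Thus
\[
\sum_{a,c}a(x)c(x)[u_{ab},u_{cb'}]=0.
\]
Take the alternating sum of this identity over the corners of a quadrangle whose
sides change the coordinates $i$ and $j$. Only the products of a function in
$H_i^0$ with a function in $H_j^0$ survive. As the quadrangle varies, the linear
independence of these products gives
\begin{equation}\label{square}
[u_{ab},u_{cb'}]+[u_{cb},u_{ab'}]=0\qquad(a\in H_i^0,\ c\in H_j^0).
\end{equation}

Use the indices of Step 1, so that $r\neq r'$. If $s=s'$, then $u_{ab}u_{cb'}$ and
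$u_{cb'}u_{ab}$ both vanish. Suppose that $s\neq s'$, and put $P=P_{rs}$. By
\eqref{support}, $Pu_{cb}=Pu_{ab'}=0$. So multiplying \eqref{square} on the left
by $P$ gives
\begin{equation}\label{half}
u_{ab}u_{cb'}=Pu_{cb'}u_{ab}.
\end{equation}
Hence $u_{ab}u_{cb'}(1-P)=0$. Multiply on the left by $u_{ab}$ and sum over
$b\in F_s$ to get $Pu_{cb'}(1-P)=0$. Taking adjoints, we see that $P$ commutes
with $u_{cb'}$. Now \eqref{half} gives $u_{ab}u_{cb'}=u_{cb'}u_{ab}$.

\medskip\noindent\textbf{Step 3.} \emph{The central projections.}

Let $\cA_i$ be generated by the $u_{ab}$ with $a\in H_i^0$. Since $F$ separates
the vertices, it generates $H$ as a unital algebra. So the $\cA_i$ together
generate $\cA$. Put
\[
E_{is}=\sum_{r:\,F_r\subseteq H_i^0}P_{rs}.
\]
This projection lies in $\cA_i$, so by Step 2 it commutes with $\cA_j$ for
$j\neq i$. It also equals $1-\sum_{j\neq i}E_{js}$, so it commutes with $\cA_i$.
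Therefore it is central.

Let $e$ run over the nonzero products $\prod_sE_{i(s),s}$. They are orthogonal and
sum to $1$. By \eqref{support}, $eu_{ab}=0$ for $b\in F_s$ unless
$a\in H_{i(s)}^0$. Finally, given $i$, choose $F_r\subseteq H_i^0$. As
$\sum_sP_{rs}=1$, some $eP_{rs}$ is nonzero, and then $i(s)=i$.
\end{proof}

\begin{prop}\label{coordinates}
Let $e$ be as in Proposition {\rm\ref{central}}, and put
$\tilde H_i=\{f\in H:e(uf)\in H_i\otimes\cA\}$.
\begin{itemize}
\item[{\rm(i)}] There is a second product decomposition $V(X)=\prod_i\tilde Y_i$,
with $|\tilde Y_i|\geq2$, such that $\tilde H_i$ is the algebra of functions of
the new coordinate $\tilde y_i$.
\item[{\rm(ii)}] There are magic unitaries $w^i$ over $e\cA$, indexed by
$Y_i\times\tilde Y_i$, such that the entries of different $w^i$ commute and
$eu_{xy}=\prod_iw^i_{x_i,\tilde y_i}$.
\item[{\rm(iii)}] Let $T=\bigotimes_iT_i$ be an intertwiner, where each $T_i$ is a
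stochastic matrix on $Y_i$. Then $T$ preserves each $\tilde H_i$, and its
restrictions $\tilde T_i$ satisfy $T=\bigotimes_i\tilde T_i$ and
$T_iw^i=w^i\tilde T_i$.
\end{itemize}
\end{prop}

\begin{proof}
Write $\rho(f)=e(uf)$. This is a unital homomorphism $H\to H\otimes e\cA$ with
$\mean\rho(f)=(\mean f)e$. Applying this to $f^2$ shows that $\rho$ is injective.

(i) Each $\tilde H_i$ is a unital subalgebra of $H$. So it consists of the
functions that are constant on the classes of a partition. Let $\tilde Y_i$ be the
set of classes. Since $F_s\subseteq\tilde H_{i(s)}$, we have $|\tilde Y_i|\geq2$,
and the map $V(X)\to\prod\tilde Y_i$ is injective. For $f_i\in\tilde H_i$, the
functions $\rho(f_i)$ depend on different coordinates. Hence
$\mean\prod f_i=\prod\mean f_i$. Taking indicator functions shows that the map is
surjective.

(ii) Let $f_\beta$ be the indicator function of $\tilde y_i=\beta$. Define
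$w^i_{\alpha\beta}=\rho(f_\beta)(x)$ for any $x$ with $x_i=\alpha$. These are
projections, and each row sums to $e$. The product formula follows from
$\rho$ being a homomorphism. An entry of $w^i$ and an entry of $w^j$, for
$i\neq j$, can be computed at the same vertex $x$, so they commute.

Taking means shows that each column of $w^i$ sums to $c_ie$, where
$c_i=|Y_i|/|\tilde Y_i|$. Such a sum dominates a nonzero projection, so
$c_i\geq1$. Since $\prod c_i=1$, every $c_i$ is $1$.

(iii) We have $\rho T=T\rho$, and $T$ acts on $H_i$ as $T_i$. So $T$ preserves
$\tilde H_i$, and $T_iw^i=w^i\tilde T_i$. For $f_i\in\tilde H_i$,
\[
\rho\Bigl(T\prod f_i\Bigr)=T\prod\rho(f_i)=\prod T\rho(f_i)
=\rho\Bigl(\prod Tf_i\Bigr).
\]
As $\rho$ is injective, $T=\bigotimes\tilde T_i$.
\end{proof}

\section{Proof of Theorem \ref{cartesian}}

Here we take $\Sigma=X$, and the $\Sigma_i$ are all its prime factors, including
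the $n$ copies of $K_2$. We first identify $W_0$.

\begin{lemma}\label{W0}
The space $W_0$ is spanned by the centred coordinate functions of the factors
$K_2$.
\end{lemma}

\begin{proof}
By Lemmas \ref{trivial} and \ref{cube} and Theorem \ref{classical}, $W_0$ lies in
this span. Conversely, let $g$ be the centred coordinate function of a factor
$\Sigma_i=K_2$. Then $g$ spans $H_i^0$. Since $W$ is split and separates the
vertices, $g\in W$. Interchanging the two vertices of $\Sigma_i$ is an
automorphism of $X$ which sends $g$ to $-g$. Automorphisms preserve every
intertwiner, so $t(g,g,g)=0$ for every pure form $t$. By purity, $g$ is orthogonal
to $W_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cartesian}]
Merge the factors $K_2$ into the single coordinate $X_0=Q_n$, and put
$Y_i=V(X_i)$. If $n=0$, omit this coordinate and $W_0$. By Lemmas \ref{pieces} and
\ref{W0}, the spaces $F_s$ together with $W_0$ form an admissible family. Let $e$
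be one of the projections given by Proposition \ref{central}.

Apply Proposition \ref{coordinates}(iii) to $T=\exp(-\tau L)$ with $\tau>0$. This
matrix is the tensor product of the stochastic matrices $\exp(-\tau L_i)$, where
$L_i$ is the Laplacian of $X_i$. Differentiating at $\tau=0$, we obtain matrices
$\tilde L_i$ on $\tilde Y_i$ such that
\[
L=\sum_iI\otimes\cdots\otimes\tilde L_i\otimes\cdots\otimes I
\qquad\text{and}\qquad L_iw^i=w^i\tilde L_i.
\]
The rows of $\tilde L_i$ sum to zero, and its off-diagonal entries are entries of
$L$. So $\tilde L_i$ is the Laplacian of a graph $\tilde X_i$, and $X$ is the
Cartesian product of the $\tilde X_i$. By Lemma \ref{basic}(iv), applied to the
indicator function of $-1$, the matrix $w^i$ is a quantum isomorphism from $X_i$
to $\tilde X_i$.

By Theorem \ref{classical}, the new coordinates are obtained by grouping the prime
coordinates. Since $W_0$ is invariant, $W_0\subseteq\tilde H_0$. Thus $\tilde X_0$
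contains all the factors $K_2$. There remain $d$ prime factors, and each of
$\tilde X_1,\ldots,\tilde X_d$ contains at least one of them. Therefore
$\tilde X_0=X_0$ and $\tilde X_i=X_{\sigma(i)}$ for some $\sigma\in S_d$. Lemma
\ref{easy} and Proposition \ref{coordinates}(ii) complete the proof.
\end{proof}

\section{Proofs of Theorems \ref{direct} and \ref{strong}}

Let $X=X_1\times\cdots\times X_d$ be as in Theorem \ref{direct}. Each $X_i$ is
connected, nonbipartite and thin. Put $A=A_X$, and let $D=I\circ A^2$ be the
diagonal matrix of the numbers $|N(x)|$.

Direct products are classically studied through an auxiliary Cartesian product,
the Cartesian skeleton; see \cite{HI} and \cite[Chapter 8]{HIK}. We need a variant
which is visibly an intertwiner. Put $\kappa=D^{-1/2}A^2D^{-1/2}$, so that
\[
\kappa(x,y)=\frac{|N(x)\cap N(y)|}{\sqrt{|N(x)|\,|N(y)|}}.
\]
Since $X$ is thin, $\kappa(x,y)<1$ for $x\neq y$. Let $\Sigma(X)$ be the graph on
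$V(X)$ in which distinct vertices $x,y$ are adjacent when $\kappa(x,y)>0$ and
\[
\kappa(x,z)\kappa(z,y)<\kappa(x,y)\qquad\text{for all }z\notin\{x,y\}.
\]

\begin{lemma}\label{skeleton}
The graph $\Sigma(X)$ is connected, its adjacency matrix is an intertwiner, and
$\Sigma(X)=\Sigma(X_1)\sq\cdots\sq\Sigma(X_d)$.
\end{lemma}

\begin{proof}
Suppose that $x\neq y$ and $\kappa(x,y)>0$, but $xy$ is not an edge of
$\Sigma(X)$. Then some $z\notin\{x,y\}$ has both $\kappa(x,z)$ and $\kappa(z,y)$
larger than $\kappa(x,y)$. By downward induction on the value of $\kappa$, any two
vertices with a common neighbour in $X$ are joined by a path in $\Sigma(X)$. As
$X$ is connected and nonbipartite, $\Sigma(X)$ is connected.

Let $K_c$ be the $(0,1)$-matrix of the pairs with $\kappa=c$. By Lemma
\ref{basic}(i), it is an intertwiner. The edges of $\Sigma(X)$ are the pairs with
$0<\kappa<1$ at which
\[
\sum_{c',c''<1,\ c'c''\geq c}K_c\circ(K_{c'}K_{c''})
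\]
vanishes. So the adjacency matrix is an intertwiner.

The function $\kappa$ is the product of the corresponding functions $\kappa_i$ of
the factors. If $x$ and $y$ differ in at least two coordinates, change one of
these coordinates of $x$ to that of $y$. The resulting vertex $z$ satisfies
$\kappa(x,z)\kappa(z,y)=\kappa(x,y)$, so $xy$ is not an edge. Suppose that $x$ and
$y$ differ only in coordinate $i$. Then
$\kappa(x,z)\kappa(z,y)\leq\kappa_i(x_i,z_i)\kappa_i(z_i,y_i)$. When the right
side is positive, equality holds exactly if $z$ agrees with $x$ in the other
coordinates. Hence $xy$ is an edge if and only if $x_iy_i$ is an edge of
$\Sigma(X_i)$.
\end{proof}

We apply Section 3 with $\Sigma=\Sigma(X)$ and $\Sigma_i=\Sigma(X_i)$. The symbol
$N(o)$ still denotes the neighbourhood in $X$, while distances are measured in
$\Sigma$.

\begin{lemma}\label{noW0}
We have $W_0=0$.
\end{lemma}

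\begin{proof}
Let $M_f(o,z)$ be the average of $f$ over the vertices of $N(o)$ nearest to $z$.
Let $B_r$ be the distance-$r$ matrix of $\Sigma$. Then
\[
M_f(o,z)=\frac{(A\hat fB_r)(o,z)}{(AB_r)(o,z)},
\]
where $r$ is least such that the denominator is nonzero. By Lemma \ref{basic}(i)
and (ii), $f\mapsto M_f$ is an intertwiner. Since $N(o)=\prod N(o_i)$, the set of
nearest vertices is the product of the corresponding sets in the factors. So Lemma
\ref{trivial}(i) applies.

Suppose that $0\neq g\in W_0$, and write $M_g(o,z)=\alpha(o)+\beta(z)$. For
$z\in N(o)$ we have $M_g(o,z)=g(z)$. Hence $\alpha(o)=\alpha(o')$ whenever $o$ and
$o'$ have a common neighbour in $X$. As $X$ is connected and nonbipartite,
$\alpha$ is constant. Every vertex has a neighbour, so
\begin{equation}\label{nearest}
M_g(o,z)=g(z)\qquad\text{for all }o,z.
\end{equation}

By Lemmas \ref{trivial}(ii) and \ref{cube}, $\Sigma=Q_k\sq\Sigma'$ with $k\geq1$,
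and $g$ is a constant plus a combination of the coordinates of $Q_k$ with nonzero
coefficients. Fix a copy $C=Q_k\times\{z'\}$. Let $c^+$ and $c^-$ be the vertices
of $C$ at which $g$ is largest and smallest. They are distinct.

Suppose that $N(o)$ meets $C$, and choose $v\in N(o)\cap C$ with $g(v)$ maximal.
If $v\neq c^+$, then $v$ has a $\Sigma$-neighbour $z\in C$ with $g(z)>g(v)$, and
$z\notin N(o)$. The vertices of $N(o)$ nearest to $z$ are at distance $1$ from it,
and they include $v$. By \eqref{nearest}, one of them, say $v'$, has $g(v')>g(z)$.
The edge $zv'$ changes $g$, so $v'\in C$. This contradicts the choice of $v$.
Thus $c^+\in N(o)$, and similarly $c^-\in N(o)$.

It follows that $N(c^+)=N(c^-)$, which is impossible because $X$ is thin.
\end{proof}

\begin{proof}[Proof of Theorem \ref{direct}]
Put $Y_i=V(X_i)$. By Lemmas \ref{pieces} and \ref{noW0}, the spaces $F_s$ form an
admissible family. Let $e$ be one of the projections given by Proposition
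\ref{central}.

The intertwiner $T=D^{-1}A$ is the tensor product of the corresponding stochastic
matrices $T_i$ of the factors. By Proposition \ref{coordinates}(iii),
$T=\bigotimes\tilde T_i$ and $T_iw^i=w^i\tilde T_i$. The support of $T$ is
symmetric and is the product of the nonempty supports of the $\tilde T_i$. So the
support of $\tilde T_i$ is a graph $\tilde X_i$, possibly with loops, and
$X=\tilde X_1\times\cdots\times\tilde X_d$. By Lemma \ref{basic}(iv), $w^i$ is a
quantum isomorphism from $X_i$ to $\tilde X_i$.

Each $\tilde X_i$ has at least two vertices. Theorem \ref{classical} therefore
shows that the new coordinates are the old ones in some order $\sigma$. The result
follows from Lemma \ref{easy} and Proposition \ref{coordinates}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
Add a loop at every vertex of $X$ and of each $X_i$. This adds $I$ to each
adjacency matrix, so it changes none of the algebras in the statement. The strong
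product becomes the direct product, and $X$ becomes connected, nonbipartite and
thin. If a direct product has a loop at every vertex, then so do its factors.
Hence the graphs $X_i$ become prime for the direct product, and Theorem
\ref{direct} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD}
A.~S. \'Arnad\'ottir, J. van Dobben de Bruyn, P.~N. Kar, D.~E. Roberson and
P. Zeman, Quantum Sabidussi's theorem, arXiv:2402.12344.

\bibitem{Ba}
T. Banica, Quantum automorphism groups of homogeneous graphs, J. Funct. Anal. 224
(2005) 243--280.

\bibitem{BB}
T. Banica and J. Bichon, Quantum automorphism groups of vertex-transitive graphs
of order $\leq11$, J. Algebraic Combin. 26 (2007) 83--105.

\bibitem{BBC}
T. Banica, J. Bichon and B. Collins, The hyperoctahedral quantum group,
J. Ramanujan Math. Soc. 22 (2007) 345--384.

\bibitem{Gr}
D. Gromada, Quantum symmetries of Cayley graphs of abelian groups, Glasgow
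Math. J. 65 (2023) 655--686.

\bibitem{HI}
R. Hammack and W. Imrich, On Cartesian skeletons of graphs, Ars Math. Contemp. 2
(2009) 191--205.

\bibitem{HIK}
R. Hammack, W. Imrich and S. Klav\v zar, Handbook of Product Graphs, 2nd ed., CRC
Press, Boca Raton, 2011.

\bibitem{LMR}
M. Lupini, L. Man\v cinska and D.~E. Roberson, Nonlocal games and quantum
permutation groups, J. Funct. Anal. 279 (2020) 108592.

\bibitem{Sch}
S. Schmidt, On the quantum symmetry of distance-transitive graphs, Adv. Math. 368
(2020) 107150.

\bibitem{YZW}
Y. Yang, Q. Zeng and K. Wang, Weakly distance-regular digraphs whose underlying
graphs are distance-regular, I, arXiv preprint, 2023.

\end{thebibliography}

\end{document}
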